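# Competing with the Optimal Mechanism in Markets for Lemons

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a prior-free mechanism for bilateral trade with interdependent values whose worst Bayes–Nash equilibrium competes with the optimal mechanism for the market at hand. It splits a take-it-or-leave-it offer into many small numbered lots and attaches a vanishing bonus to the first lot refused at each price.

With independent signals and separable, single-crossing values, the mechanism obtains $1/12$ of the second-best gains from trade of the market with doubled information rents, for all distributions. Any smaller increase in rents also gives a constant fraction. With affine values and log-concave private types, we prove two guarantees that hold for *every* information structure. The mechanism obtains a constant fraction of the first best, less a constant times the expected information asymmetry. For bounded slopes, it also obtains a constant fraction of the ex post second best of the market with an amplified common component. None of these bounds depends on the rarity of any signal. We also show that, in general, no prior-free mechanism approximates the unmodified second best.

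## 1 Introduction

### 1.1 Bilateral Trade with Interdependent Values

A seller owns an item that a buyer may value more highly. Each has private information, and a designer who knows nothing about the underlying distributions must choose the rules of trade. There are two standard benchmarks. The *first best* is the expected gain from trading exactly when it is efficient. The *second best* is the largest gain attainable by an incentive-compatible, individually rational, budget-balanced mechanism tailored to the distributions.

**Private values.** With independent private values, it suffices to let a random trader make a take-it-or-leave-it offer. This obtains half of the second best [BCWZ17] and a constant fraction of the first best [DMSW22], at least $1/e$ [BWZ26].

**Interdependent values.** When each trader knows something about the other's value, willingness to trade is bad news, and the market can collapse [Ake70]. Durvasula and Roughgarden [DR26] bound the worst sequential equilibrium of proposer mechanisms in this setting. Their guarantee is proportional to the probability that the seller has her single most pessimistic signal and the buyer has his single most optimistic one. It is small when those signals are rare, and it gives nothing for continuous signals.

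### 1.2 Is the Market at Fault, or the Mechanism?

**Example 1.1 (Rare Signals on Both Sides).** This is a two-sided relative of the rare-signal example in [DR26].

**The setup:** Trader $i\in\{B,S\}$ has value $C+y_i$, where $y_B,y_S$ are independent and uniform on $[0,1]$. The first best is $1/6$.

**The information structure:** Trader $i$ observes $y_i$ and an independent bit $\Sigma_i$ that equals $1$ with small probability $\pi$. The common component is $C=2+2\Sigma_B-2\Sigma_S$.

**An equilibrium:** Let the seller propose. The buyer reads every price $q$ as evidence that $\Sigma_S=1$, and accepts when $q\le 2\Sigma_B+y_B$. A seller with $\Sigma_S=0$ has value at least $2+2\Sigma_B$, so she loses on every sale and exits. A seller with $\Sigma_S=1$ best responds. The buyer's belief is correct on the path. Off the path, it is the limit of trembles made mostly by sellers with $\Sigma_S=1$. A symmetric equilibrium exists when the buyer proposes.

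**Equilibrium gains from trade:** The seller-proposer, buyer-proposer and random-proposer mechanisms all have sequential equilibria with gains at most $\pi$.

Outside an event of probability at most $2\pi$, this is an ordinary private-value market, and a tailored mechanism does well in it. In other lemons markets, every mechanism does badly. We therefore ask:

> *Is there one prior-free mechanism that does well, at every equilibrium, whenever some mechanism can?*

We answer yes, provided that the competing mechanism has some slack in its budget.

### 1.3 Proof Approach

We modify the proposer mechanism. At each price there is a numbered list of small lots, each a share of the probability of trade. The proposer marks lots that total at most one item, the receiver simultaneously marks any lots, and lots marked by both are sold. A trader's *first gap* at a price is the first lot that this trader leaves unmarked. If the other trader marks that lot, the other trader receives a tiny bonus. We call this the *lot mechanism*.

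**Filling the first gap.** We use a single deviation: mark your own first gap. If it comes before the other trader's, you trade one more lot. If the two gaps coincide, you collect the bonus. In every state, one of the two traders is in one of these situations. Rare adverse types then count only in proportion to their probability, and cannot dominate beliefs as they do in Example 1.1.

**Paying for the deviation.** The receiver can add a mark freely. The proposer can make room by dropping her worst lot, which is worth at most her average lot. So if a posted price would benefit both sides, the proposer's equilibrium payoff must already be large.

**Finding the prices.** It remains to extract such prices from the benchmark. For independent signals, we compare both the equilibrium and the benchmark with an auxiliary monopoly problem. For arbitrary signals, we use the benchmark's threshold prices. The price it offers one trader depends only on the other trader's information, so it is a forecast that the other trader can compute. The benchmark's information rents bound the errors of these forecasts.

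### 1.4 Summary of Results

Write $\mathrm{EQ}$ for the gains from trade in the worst Bayes–Nash equilibrium of the lot mechanism, in the limit of fine prices and small lots. No equilibrium refinement is used. Participation is voluntary, and the maximum deficit tends to zero. Whenever $\mathrm{EQ}>0$, a vanishing fee eventually covers the bonuses in expectation.

We compare with the second best using resource augmentation. The *$K$-augmented market* adds $K$ times a common component to both values. This leaves the gain from every trade unchanged and gives private information more weight. In the first theorem, it multiplies information rents by exactly $1+K$.

**Informal Theorem 1:** *For independent signals with arbitrary distributions and separable, single-crossing values, and for every $K>0$,*
$$\mathrm{EQ}\ \ge\ \frac{K^2}{2(K+1)(K+2)}\cdot\bigl(\text{Bayesian second best of the $K$-augmented market}\bigr).$$

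This is Theorem 4.1. For a class of distributions that includes the uniform ones, it gives a constant fraction of the unaugmented second best (Corollary 4.4).

The next two results concern the affine, log-concave model of [DR26]. We drop its restrictions on signals, which may now be continuous and unordered as well as correlated. The common component only needs a finite mean.

**Informal Theorem 2:** *For every information structure, $\mathrm{EQ}\ge \mathrm{FB}/20-3A$. Here $\mathrm{FB}$ is the first best, and $A$ is the traders' total expected error in guessing what their pooled signals imply about the item's value.*

This is Theorem 5.3. The lot mechanism also satisfies all the lower bounds of [DR26], with the same constants (Theorem 5.1).

**Informal Theorem 3:** *Suppose that the slopes of the valuations are bounded. For an absolute constant $K$ and every information structure, $\mathrm{EQ}$ is at least an absolute constant times the ex post second best of the $K$-augmented market.*

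This is Theorem 6.1. Its constants are large, and we have not optimized them.

Appendix A shows that no prior-free mechanism has a constant guarantee at $K=0$, even for a public mixture of two separable markets. It also shows that no fixed $K$ rescues the proposer mechanisms.

### 1.5 Related Work

**Gains from trade with interdependent values.** The closest work is [DR26]. We take from it the affine model, the fine-menu limit, and the idea of bounding gains by profit in an auxiliary private-value problem. Dobzinski et al. [DEGST25] study welfare approximation for separable values with known distributions. They ask which families of instances admit approximations of gains from trade. Samuelson [Sam84] and Gresik [Gre91] study optimal mechanisms for known distributions. Appendix A uses the kind of cross-subsidy familiar from Samuelson's analysis.

**Informational robustness.** Carroll [Car16] bounds the loss from adverse selection for a fixed deal, uniformly over information structures, in a favorably selected equilibrium. Brooks and Du [BD24] maximize the worst case over information structures and equilibria for a known value distribution, with an application to bilateral trade. They too argue through small deviations that depend on the current action. Our mechanism does not know the value distribution, and we compare it with the optimum for each information structure separately.

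**Equilibrium selection.** Splitting an outcome into small pieces and attaching a small transfer to the first deviation is an idea of Abreu and Matsushima [AM92]. Paying a willing party when a deal fails recalls Tabarrok's dominant assurance contracts [Tab98]. Those constructions implement a given outcome. In ours, the traders find the prices themselves.

**The price of anarchy.** Theorem 3.2 is a smoothness inequality in the sense of [Rou15, ST13]. Our use of a handicapped benchmark follows the bicriteria bound of Roughgarden and Tardos [RT02].

## 2 Model

### 2.1 Types, Valuations, and Signals

A *market* consists of types $t_B,t_S$, jointly distributed on standard Borel spaces, and integrable values $v_B(t_B,t_S)$ and $v_S(t_B,t_S)$. The traders are risk neutral, know the distribution, and observe their own types. Their surpluses at price $q$ are
$$u_B(q):=v_B-q,\qquad u_S(q):=q-v_S.$$
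We write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$. The first best is $\mathrm{FB}:=\mathbb E(v_B-v_S)_+$.

**Separable markets.** The types are independent real numbers $b$ and $s$, and
$$v_B=b+g(s),\qquad v_S=s+h(b).$$
The functions $g,h$ are nondecreasing, and all four terms are integrable. *Single crossing* means that $g$ and $h$ are $1$-Lipschitz. This class contains the single-crossing instances of [DEGST25].

**Affine markets.** Here $t_i=(\Sigma_i,\theta_i)$. The private types $\theta_i=(x_i,y_i)$ are i.i.d. from a log-concave distribution, possibly supported on a line, with $x_i\ge0$ and $\bar x:=\mathbb E x_i>0$. Independently of them, $(C,\Sigma_S,\Sigma_B)$ has any distribution with $\mathbb E|C|<\infty$. The values are
$$v_i=v(m,\theta_i),\qquad v(c,\theta):=cx+y,\qquad m:=\mathbb E[C\mid\Sigma_S,\Sigma_B].$$
Our first best conditions on both signals, whereas that of [DR26] conditions on $C$. The two agree for additive values, and for multiplicative values with $C\ge0$.

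### 2.2 Actions and Payoffs

Fix a proposer $P\in\{B,S\}$, and call the other trader the receiver $R$. For a positive integer $n$, let $Q_n=\{j/n: j\in\mathbb Z,\ |j|\le n^2\}$ and $N=n^5$. The *lot mechanism* $\mathcal M_n$ has one lot $(q,k)$ for each $q\in Q_n$ and $k\in\{1,\dots,N+1\}$.

1. **Marks.** Simultaneously, the proposer marks at most $N$ lots and the receiver marks any set of lots.
2. **Trade.** Each lot $(q,k)$ marked by both adds $1/N$ to the probability of trade. For this lot the seller receives $q/N$ and the buyer pays $(q+1/n)/N$.
3. **Bonus.** Trader $i$'s first gap $k_i(q)$ is the least $k$ such that $i$ did not mark $(q,k)$, or $\infty$ if there is none. If the other trader marked $(q,k_i(q))$, the mechanism pays that other trader $n/N$.

Marking nothing yields payoff zero. The bonuses total at most $2|Q_n|n/N\le 6/n^2$ in every outcome.

### 2.3 Equilibrium Gains from Trade

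If $\chi$ is the probability of trade, the gains from trade are $\mathbb E[\chi(v_B-v_S)]$. Define
$$\mathrm{EQ}_P:=\liminf_{n\to\infty}\ \inf_{\text{Bayes–Nash equilibria of }\mathcal M_n}\mathbb E[\chi(v_B-v_S)].$$
Mixed strategies are allowed. Equilibria exist whenever the type distribution is absolutely continuous with respect to the product of its marginals [Bal88]. This covers separable markets, and affine markets whose signals are discrete or have a joint density. In other markets, our bounds apply to whatever equilibria exist.

In an equilibrium, let $U_i(t_i)\ge0$ be the best-response payoff of type $t_i$. Gains equal payoffs plus fees minus bonuses, so
$$\mathbb E[\chi(v_B-v_S)]\ \ge\ \mathbb E\,U_P-6/n^2. \tag{1}$$

If $\mathrm{EQ}_P>0$, integrability of the values keeps $\mathbb E\chi$ bounded away from zero for large $n$. The expected fee $\mathbb E\chi/n$ then exceeds $6/n^2$. So for large $n$, every equilibrium runs an expected surplus.

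### 2.4 Second-Best Benchmarks

A direct mechanism maps reported types to a trade probability $\chi$ and payments. It is *Bayesian feasible* if it is Bayesian incentive compatible, interim individually rational, and has no expected deficit. It is *ex post feasible* if, in addition, the incentive and participation constraints hold for each type of the other trader. The traders' expected payoffs are their *rents*. Having no expected deficit means that total rents are at most the gains from trade.

The $K$-augmented market adds $K(b+s)$ to both values in a separable market, and $Km$ to both values in an affine market. Let $\mathrm{SB}^K$ and $\mathrm{SB}^K_{\rm ep}$ be the suprema of the gains from trade of Bayesian feasible and ex post feasible mechanisms in that market.

We use the following form of Myerson's payment formula [Mye81]. For a seller, it is applied to the negative of her value.

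**Lemma 2.1.** *Suppose each type $t$ has a value $\nu(t)$, a trade probability $\chi(t)$ and a payoff $U(t)\ge0$, with $U(t)\ge U(t')+\chi(t')(\nu(t)-\nu(t'))$ for all $t,t'$. Then $\nu(t)>\nu(t')$ implies $\chi(t)\ge\chi(t')$, and*
$$U(t)\ge\int_0^1(\nu(t)-p_\alpha)_+\,d\alpha,\qquad p_\alpha:=\inf\{\nu(t'):\chi(t')>\alpha\}.$$

*Proof.* The function $\Phi(\nu)=\bigl(\sup_{t'}[U(t')+\chi(t')(\nu-\nu(t'))]\bigr)_+$ is convex, nondecreasing and nonnegative. At $\nu(t)$ it equals $U(t)$ and has subgradient $\chi(t)$, which gives monotonicity. Its slope exceeds $\alpha$ to the right of $p_\alpha$. Integrating the slope gives the inequality. ∎

In a separable market, every rule with monotone interim trade probabilities is implementable. Augmentation multiplies its minimum rents by $1+K$. Hence $\mathrm{SB}^K$ is also the best gain *in the original market* among mechanisms that keep at least a $K/(1+K)$ share of the gains as profit.

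## 3 Reduction to Posted Prices

This section applies to all markets. Fix an equilibrium of $\mathcal M_n$, and put $\lambda_P=U_P(t_P)$ and $\lambda_R=0$. Let $\mathcal H_i$ denote trader $i$'s type and marks. For real $q\in[-n,n]$, let $k_i(q)$ be $i$'s first gap at the menu price nearest to $q$, with ties broken in a fixed way.

**Lemma 3.1.** *For each trader $i$ and each $q\in[-n,n]$, almost surely*
$$\mathbb E\Bigl[\min\{u_i(q)_+,n\}\,\mathbf 1\{k_i(q)\le k_{-i}(q)\}-u_i(q)_-\ \Big|\ \mathcal H_i\Bigr]\ \le\ \lambda_i+\frac2n. \tag{2}$$

*Proof.* Trader $i$'s payoff is $1/N$ times a sum of *returns*, one for each lot that $i$ marks. A lot's return does not depend on $i$'s other marks. At the menu price nearest to $q$, the return is:

- within $2/n$ of $u_i(q)$, if the other trader marks the lot;
- $n$, if the lot is the other trader's first gap;
- $0$, otherwise.

Given $\mathcal H_i$, every lot that $i$ leaves unmarked has expected return at most $\lambda_i$. Indeed, if $i$ may add a mark, that return is at most zero. Otherwise $i$ is the proposer and has exactly $N$ marks. Their expected returns average to $U_P$, and she could move the worst one.

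Apply this to $i$'s own first gap. If $k_i<k_{-i}$, the other trader marks that lot. If $k_i=k_{-i}$, its return is $n$. If $k_i>k_{-i}$, its return is at least $-u_i(q)_--2/n$. In each case the return is at least the integrand of (2) minus $2/n$.

Finally, if $k_i=\infty$, then $i$ is the receiver and $k_{-i}$ is finite. The integrand is then nonpositive. ∎

We use the lemma in two ways. The first averages it over prices.

**Theorem 3.2.** *For each trader $i$, let $\mu_i(q)\ge0$ be a measurable function of $q$ and $t_i$. Suppose that $\int\mu_P\,dq\le1$, that $\int\mu_R\,dq$ is bounded by a constant, and that the losses below are finite. Then*
$$\mathrm{EQ}_P\ \ge\ \underbrace{\mathbb E\int\min_i\{\mu_i(q)\,u_i(q)_+\}\,dq}_{\text{gain}}\ -\ \underbrace{\sum_i\mathbb E\int\mu_i(q)\,u_i(q)_-\,dq}_{\text{losses}} .$$
*The weights may also depend on auxiliary randomness that is independent of the types.*

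*Proof.* Multiply (2) by $\mu_i(q)$, integrate over $[-n,n]$, take expectations, and sum over $i$. In every state at least one of the two indicators equals $1$. Hence
$$\mathbb E\,U_P+O(1/n)\ \ge\ \mathbb E\int_{-n}^n\min_i\bigl\{\mu_i(q)\min\{u_i(q)_+,n\}\bigr\}\,dq-\text{losses}.$$
This holds uniformly over equilibria, so (1) and monotone convergence give the claim. If there is auxiliary randomness, condition on it and average. ∎

The second use says that no two groups of types can agree on a price that is safely better for all their members.

**Lemma 3.3.** *Let $T_B,T_S$ be sets of types of positive probability, and let $|q|\le n$. For some trader $i$, a positive-probability set of types $t_i\in T_i$ satisfies*
$$\mathbb E\bigl[\min\{u_i(q)_+,n\}\,\mathbf 1\{t_{-i}\in T_{-i}\}-u_i(q)_-\ \big|\ t_i\bigr]\ \le\ \lambda_i+\frac2n. \tag{3}$$

*Proof.* Let $k$ be the least index such that, for some $i$, the event $\{t_i\in T_i,\ k_i(q)=k\}$ has positive probability. On that event, $t_{-i}\in T_{-i}$ almost surely implies $k_i(q)\le k_{-i}(q)$. Given $t_i$, trader $i$'s marks are independent of $t_{-i}$. So (2) implies (3). ∎

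## 4 A Distribution-Free Bound for Independent Signals

We need only a one-sided relaxation of single crossing.

**Theorem 4.1.** *Consider a separable market in which $g$ is $\Lambda$-Lipschitz, where $\Lambda\ge1$. For every $K>0$,*
$$\mathrm{EQ}_S\ \ge\ \frac{K^2}{2(K+1)(K+2\Lambda)}\,\mathrm{SB}^K .$$
*If instead $h$ is $\Lambda$-Lipschitz, the same bound holds for $\mathrm{EQ}_B$.*

Negating values and prices exchanges the traders, so it suffices to treat the seller as proposer. We define an auxiliary monopoly problem, show that the seller secures a fraction of its profit, and then show that this profit bounds the benchmark.

Index the types by independent uniform quantiles $w,z\in(0,1]$, with $b(w)$ nonincreasing, $s(z)$ nondecreasing, and both left-continuous. Revealing each trader's own quantile to that trader preserves equilibria. Write $h(w)=h(b(w))$ and $g(z)=g(s(z))$. A bar denotes a running average, as in $\bar g(z)=\frac1z\int_0^z g$.

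Fix $\delta>0$, let $\kappa=\delta/(\Lambda+\delta)$, and define
$$\hat b(w)=b(w)-\bar h(w),\qquad \hat s(z)=s(z)-\bar g(z)+\delta\bigl(s(z)-\bar s(z)\bigr),$$
$$\check s(z)=\inf_{z'\ge z}\hat s(z'),\qquad \rho(z)=\sup_{w}\,w\bigl(\hat b(w)-\check s(z)\bigr)_+ .$$
Thus $\rho(z)$ is the profit of a monopolist with cost $\check s(z)$ and inverse demand $\hat b$.

**Lemma 4.2.** $\mathrm{EQ}_S\ge\kappa\int_0^1\rho(z)\,dz$.

*Proof.* Take any equilibrium of each $\mathcal M_n$, and let $U^n(z)$ be the seller's best-response payoff. It is nonincreasing in $z$, because the buyer's behavior is independent of $z$. We claim that for all $w$ and $z$,
$$\liminf_n U^n(\kappa z)\ \ge\ w\bigl(\hat b(w)-\hat s(z)\bigr). \tag{4}$$
Assume that the right side is positive, and choose a price $q$ with
$$s(z)+\bar h(w)\ <\ q\ <\ b(w)+\bar g(z)-\delta\bigl(s(z)-\bar s(z)\bigr). \tag{5}$$
Apply Lemma 3.3 with $T_B=(0,w]$ and $T_S=[\kappa z,z]$. Within these sets, the left side of (3) is smallest for buyer $w$ and for seller $z$. We compute its limit for these two types as $n\to\infty$.

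For the buyer, put $\phi(z')=b(w)+g(z')-q$. This function is nondecreasing and $\bar\phi(z)>0$, so it is positive from $z$ onward. The limit is
$$\int_{\kappa z}^z\phi_+-\int_0^1\phi_-\ =\ \int_0^z\phi-\int_0^{\kappa z}\phi_+\ \ge\ z\bigl[\bar\phi(z)-\kappa\phi(z)\bigr].$$
The bracket equals $(1-\kappa)\bar\phi(z)-\kappa(g(z)-\bar g(z))$. It is strictly positive, since (5) and $(1-\kappa)\delta=\kappa\Lambda$ give
$$(1-\kappa)\bar\phi(z)>\kappa\Lambda\bigl(s(z)-\bar s(z)\bigr)\ge\kappa\bigl(g(z)-\bar g(z)\bigr).$$
As $\lambda_B=0$, no buyer in $T_B$ satisfies (3) for large $n$.

For the seller, the surplus $q-s(z)-h(w')$ is nondecreasing in $w'$. It has positive average on $(0,w]$, so it is positive beyond $w$. The limit is therefore $w(q-s(z)-\bar h(w))$. Some seller in $T_S$ must satisfy (3), and her payoff is at most $U^n(\kappa z)$. Letting $q$ rise to its upper bound in (5) proves (4).

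Applying (4) at every $z'\ge z$ and using monotonicity gives $\liminf_nU^n(\kappa z)\ge\rho(z)$. Also $\mathbb E\,U^n\ge\kappa\int_0^1U^n(\kappa z)\,dz$. Fatou's lemma and (1) finish the proof. ∎

Now take a trade rule $\chi$ whose interim trade probabilities are nonincreasing in $w$ and in $z$, and let $G$ be its gains from trade. Draw $\alpha$ uniformly from $[0,1]$. The buyers whose interim probability exceeds $\alpha$ form an initial interval of quantiles, whose length we call $\tilde w$. Define $\tilde z$ likewise for sellers. Put
$$r_B=\mathbb E\bigl[\tilde w\,(\bar b(\tilde w)-b(\tilde w))\bigr],\qquad r_S=\mathbb E\bigl[\tilde z\,(s(\tilde z)-\bar s(\tilde z))\bigr],$$
where empty intervals contribute zero. These are the lower bounds that Lemma 2.1 gives for the rents in the original market.

**Lemma 4.3.** *If $r_B$ and $r_S$ are finite, then $G-(1+\delta)(r_B+r_S)\le\int_0^1\rho$.*

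*Proof.* By separability, $G=\mathbb E\int_0^{\tilde w}(b-h)+\mathbb E\int_0^{\tilde z}(g-s)$. Therefore
$$G-r_B-(1+\delta)r_S=\mathbb E[\tilde w\,\hat b(\tilde w)]-\mathbb E[\tilde z\,\hat s(\tilde z)]. \tag{6}$$
Let $\varphi$ be the derivative of the least concave majorant of $w\mapsto w\hat b(w)$, where this function is set to $0$ at $w=0$. Since $w\hat b(w)\le\int_0^w|b-h|$, the majorant is bounded above and tends to $0$ at $0$. Hence $w\hat b(w)\le\int_0^w\varphi$, and
$$\int_0^1(\varphi(w)-c)_+\,dw=\sup_w\,w(\hat b(w)-c)_+\qquad\text{for every }c.$$
The function $\check s$ is nondecreasing and lies between $s-\mathbb E g$ and $\hat s$. Hence its negative part is integrable, and $z\hat s(z)\ge\int_0^z\check s$. So the right side of (6) is at most
$$\iint\chi(w,z)\bigl(\varphi(w)-\check s(z)\bigr)\,dw\,dz\ \le\ \iint\bigl(\varphi(w)-\check s(z)\bigr)_+\,dw\,dz\ =\ \int_0^1\rho .$$
Since $r_B\ge0$, the lemma follows. ∎

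*Proof of Theorem 4.1.* Together, the two lemmas give
$$\mathrm{EQ}_S\ \ge\ \frac{\delta}{\Lambda+\delta}\bigl(G-(1+\delta)(r_B+r_S)\bigr). \tag{7}$$
Take a Bayesian feasible mechanism for the $K$-augmented market. There, the buyer's value is $(1+K)b$ plus a function of $s$. By independence, his interim constraints have the form of Lemma 2.1 with $\nu=(1+K)b$. The same holds for the seller with $\nu=-(1+K)s$.

So the interim trade probabilities are monotone, and the rents total at least $(1+K)(r_B+r_S)$. Having no deficit implies $r_B+r_S\le G/(1+K)$. Substitute this into (7) and take $\delta=K/2$. ∎

Inequality (7) is linear in gains and rents. The theorem therefore also holds when a public signal selects one of finitely many such markets, even if the benchmark moves money between them.

A simple shape condition removes the need for augmentation.

**Corollary 4.4.** *Consider a single-crossing separable market with $b\le b_0$ and $s\ge s_0$. Suppose that $\Pr[b\ge b_0-t]/t$ and $\Pr[s\le s_0+t]/t$ are nonincreasing in $t>0$, as they are for uniform distributions. Then $\mathrm{SB}^1\ge\mathrm{SB}^0/256$, and so $\mathrm{EQ}_P\ge\mathrm{SB}^0/3072$ for either proposer.*

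*Proof.* Let $V(t)$ be the product of the two probabilities, so that $V(t)/t^2$ is nonincreasing. By single crossing, $v_B-v_S$ is at most its value $d_0$ at $(b_0,s_0)$. We may assume $d_0>0$.

The shape condition makes $(s(z)-s_0)/z$ nondecreasing, so $s(z)-\bar s(z)\ge\bar s(z)-s_0$. The analogous inequality holds for the buyer. Every Bayesian feasible rule thus satisfies
$$\mathbb E[\chi\,(b_0-b+s-s_0)]\le r_B+r_S\le G\le d_0\,\mathbb E\chi .$$
Markov's inequality gives $\mathbb E\chi\le2V(2d_0)$. Hence $\mathrm{SB}^0\le2d_0V(2d_0)\le128\,d_0V(d_0/4)$.

Now let $t=d_0/4$, and trade when $b\ge b_0-t$ and $s\le s_0+t$. Charge the buyer $b_0-t+g(s)$ and pay the seller $s_0+t+h(b)$. This is truthful and individually rational. Each trade earns a profit of at least $d_0/2$, which is at least half of its gain. So $\mathrm{SB}^1\ge d_0V(d_0/4)/2$. ∎

## 5 Arbitrary Information: The First Best

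We now turn to affine markets.

### 5.1 Recovering the Guarantees of Proposer Mechanisms

In [DR26], there are extreme signals $\sigma_S^-$ and $\sigma_B^+$ whose joint forecast $m_0$ satisfies $m(\sigma_S^-,\cdot)\le m_0\le m(\cdot,\sigma_B^+)$. Put $\hat v_i=v(m_0,\theta_i)$. Let $\Pi_P$ be the proposer's expected monopoly profit in the private-value market $(\hat v_B,\hat v_S)$. Each lower bound on equilibrium gains in [DR26] is derived from the following inequality for the proposer mechanisms, so each carries over to the lot mechanism.

**Theorem 5.1.** *In this setting, with or without log-concavity, $\mathrm{EQ}_P\ge\Pr[\Sigma_S=\sigma_S^-,\Sigma_B=\sigma_B^+]\cdot\Pi_P$.*

*Proof.* By symmetry, take $P=S$. A seller with signal $\sigma_S^-$ uses a probability density $\mu_S$ on prices $q\ge\hat v_S$. A buyer with signal $\sigma_B^+$ uses $\mu_B(q)=L\cdot\mathbf 1\{|q|\le L,\ q\le\hat v_B\}$. All other types use weight zero. Both losses in Theorem 3.2 vanish. As $L\to\infty$, the gain increases to
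$$\Pr[\sigma_S^-,\sigma_B^+]\cdot\mathbb E\int\mu_S(q)\,(q-\hat v_S)\Pr[\hat v_B>q]\,dq .$$
Concentrating $\mu_S$ just below a nearly optimal monopoly price gives the claim. ∎

### 5.2 A Bound in Terms of Information Asymmetry

Let $\bar v(c)$ and $\Delta(c)$ be the mean and standard deviation of $v(c,\theta)$ over $\theta$. We use three facts about a nondegenerate log-concave real random variable:

- Its density is at most the reciprocal of its standard deviation [LV07, Lemma 5.5].
- It lies on each side of its mean with probability at least $1/e$ [LV07, Lemma 5.4].
- If it is nonnegative, its standard deviation is at most its mean [BMP63].

The function $\bar v$ has slope $\bar x$. By the third fact applied to $x$, the function $\Delta$ is $\bar x$-Lipschitz.

A *forecast* $c_i$ is a function of $\Sigma_i$, and possibly of auxiliary randomness independent of the types. We allow $c_S=+\infty$ and $c_B=-\infty$.

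**Lemma 5.2.** *For any forecasts, put $d=\bar x\,(|c_S-m|+|c_B-m|)$. For either proposer,*
$$\mathrm{EQ}_P\ \ge\ \mathbb E\Bigl(\frac{\Delta(m)}{33}-2d\Bigr)_+-\bar x\,\mathbb E\bigl[(m-c_S)_++(c_B-m)_+\bigr].$$

*Proof.* Let $J(c)$ be the interval with endpoints $\bar v(c)\pm\Delta(c)/30$. Apply Theorem 3.2 with
$$\mu_B(q)=\frac{\mathbf 1\{q\in J(c_B),\ q\le v(c_B,\theta_B)\}}{|J(c_B)|},\qquad \mu_S(q)=\frac{\mathbf 1\{q\in J(c_S),\ q\ge v(c_S,\theta_S)\}}{|J(c_S)|}.$$
A weight is zero if its forecast is infinite or its interval is degenerate. Where $\mu_B>0$ we have $u_B(q)_-\le x_B(c_B-m)_+$, and similarly for the seller. So the losses are at most the last term in the statement.

For the gain, condition on the signals and the auxiliary randomness, and write $\Delta=\Delta(m)$. The conditional gain is nonnegative, so we may assume $2d<\Delta/33$.

Let $q\in J(m)$. Since $1/e-1/30>1/3$, the probability $\Pr[v(m,\theta)<q]$ lies in $[1/3,2/3]$. The density bound then gives
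$$\begin{aligned}\mathbb E\min_i u_i(q)_+&=\int_0^\infty\Pr[v_B>q+t]\Pr[v_S<q-t]\,dt\\&\ge\Delta\int_0^{1/3}\Bigl(\frac13-t\Bigr)\Bigl(\frac23-t\Bigr)dt=\frac{5\Delta}{162}\ge\frac{\Delta}{33}.\end{aligned}$$

Both endpoints of $J(c)$ are increasing in $c$, with slope at most $\frac{31}{30}\bar x$. So $J(m)\cap J(c_B)\cap J(c_S)$ has length at least $\frac{\Delta}{15}-\frac{31}{30}d$. Also $|J(c_i)|\le(\Delta+d)/15$.

For $q$ in this intersection, either $\mu_i(q)=1/|J(c_i)|$ or $u_i(q)_+\le x_i|c_i-m|$. In both cases,
$$\mu_i(q)\,u_i(q)_+\ \ge\ \frac{15}{\Delta+d}\bigl(u_i(q)_+-x_i|c_i-m|\bigr).$$
The conditional gain is therefore at least
$$\frac{\Delta-15.5\,d}{\Delta+d}\Bigl(\frac{\Delta}{33}-d\Bigr)\ \ge\ \Bigl(1-\frac{16.5\,d}{\Delta}\Bigr)\Bigl(\frac{\Delta}{33}-d\Bigr)\ \ge\ \frac{\Delta}{33}-2d. \qquad∎$$

Define the *information asymmetry* by
$$A:=\bar x\,\inf_{c_S,c_B}\mathbb E\bigl[\,|c_S-m|+|c_B-m|\,\bigr],$$
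where the infimum is over forecasts. It is zero if all information about $C$ is public. Whatever the signals are, it is at most $2\bar x\,\mathbb E|C-\mathbb EC|$.

**Theorem 5.3.** *In every affine market, and for either proposer, $\mathrm{EQ}_P\ge\mathrm{FB}/20-3A$.*

*Proof.* Lemma 5.2 gives $\mathrm{EQ}_P\ge\mathbb E\Delta(m)/33-3A$. Let $Z,Z'$ be i.i.d. with continuous distribution function $F$. By Cauchy–Schwarz,
$$\mathbb E(Z-Z')_+=\operatorname{Cov}(Z,2F(Z))\le\sqrt{\operatorname{Var}(Z)/3}.$$
Hence $\mathbb E\Delta(m)\ge\sqrt3\,\mathrm{FB}$. Finally, $\sqrt3/33>1/20$. ∎

In Example 1.1 we have $A\le4\pi$. The lot mechanism thus obtains at least $1/120-12\pi$, while the proposer mechanisms can obtain $\pi$ or less.

## 6 Arbitrary Information: The Second Best

When $A$ is large, the first best may be out of reach for every mechanism. We show that the lot mechanism still competes with the optimum. With correlated signals, Bayesian mechanisms can extract information through large side bets [CM88], so here we use the ex post benchmark.

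We assume that the slope $x$ is bounded, and choose the unit of $C$ so that $x\le1$.

**Theorem 6.1.** *There are absolute constants $K_0$ and $\gamma>0$ with the following property. In every affine market with $x\le1$, for either proposer and every $K\ge K_0$,*
$$\mathrm{EQ}_P\ \ge\ \gamma\cdot\mathrm{SB}^K_{\rm ep}.$$

We first extract forecasts from the benchmark, and then turn them into weights for Theorem 3.2.

Write $\xi(c,\theta)=v(c,\theta)-\bar v(c)$. The functions $v,\bar v,\xi,\Delta$ are all $1$-Lipschitz in $c$. Let
$$D=\max\{\xi(m,\theta_B),\,-\xi(m,\theta_S),\,0\},$$
so that $v_B-v_S\le2D$. Let $\alpha$ be uniform on $[0,1]$ and independent of the types.

**Lemma 6.2.** *Suppose an ex post feasible mechanism for the $K$-augmented market has gains $G$. Then there are functions $c_S(t_S,\alpha)$ and $c_B(t_B,\alpha)$ with*
$$\mathbb E\bigl[(m-c_S)_++(c_B-m)_+\bigr]\le G/K \tag{8}$$
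*and $\mathbb E[D\,\mathbf 1_\Gamma]\ge G/4$, where $\Gamma=\{\max_i|c_i-m|\le4D/K\}$.*

*Proof.* Let $\Omega=\{\chi>\alpha\}$. Given $(t_S,\alpha)$, let $p_B$ be the essential infimum of $v_B+Km$ on $\Omega$. Given $(t_B,\alpha)$, let $p_S$ be the essential supremum of $v_S+Km$ on $\Omega$. Define $c_S$ and $c_B$, possibly infinite, by
$$\bar v(c_S)+Kc_S=p_B,\qquad \bar v(c_B)+Kc_B=p_S .$$

Apply Lemma 2.1 for each fixed $t_S$. The buyer's rent is at least
$$\mathbb E(v_B+Km-p_B)_+=\mathbb E\bigl((\bar x+K)(m-c_S)+\xi(m,\theta_B)\bigr)_+\ge K\,\mathbb E(m-c_S)_+ .$$
The last step is Jensen's inequality over $\theta_B$, which is independent of $(m,c_S)$. In the same way, the seller's rent is at least $K\,\mathbb E(c_B-m)_+$. The rents total at most $G$, which proves (8).

On $\Omega$ we have $v_B+Km\ge p_B$ and $v_S+Km\le p_S$ almost surely. Hence $c_S-m\le D/K$ and $m-c_B\le D/K$ there. On $\Omega\setminus\Gamma$ it follows that $(m-c_S)_++(c_B-m)_+>4D/K$. By (8), $\mathbb E[D\,\mathbf 1_{\Omega\setminus\Gamma}]\le G/4$. On the other hand, $G=\mathbb E[(v_B-v_S)\mathbf 1_\Omega]\le2\,\mathbb E[D\,\mathbf 1_\Omega]$. Subtracting gives the second claim. ∎

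*Proof of Theorem 6.1.* Take such a mechanism with $G>0$, and assume $K\ge1056$. Cover $\Gamma$ by the three events
$$\Gamma_0=\Gamma\cap\{D\le\Delta(m)\},$$
$$\Gamma_B=\Gamma\cap\{D=\xi(m,\theta_B)>\Delta(m)\},\qquad \Gamma_S=\Gamma\cap\{D=-\xi(m,\theta_S)>\Delta(m)\}.$$
On at least one of them, $D$ integrates to at least $G/12$.

**Typical private types.** Suppose that this event is $\Gamma_0$. Compute $c_S$ and $c_B$ from the true signals and from fresh independent copies of $\theta_S$ and $\theta_B$. They are then forecasts in the sense of Section 5.2, and their joint law with $m$ is unchanged. When $\Gamma_0$ holds for the copies, $d\le8\Delta(m)/K$, so $\Delta(m)/33-2d\ge\Delta(m)/66\ge D/66$. Lemma 5.2 and (8) give
$$\mathrm{EQ}_P\ge G/792-G/K .$$

**Extreme private types.** Suppose that the event is $\Gamma_B$. The case of $\Gamma_S$ is symmetric, because both weights below have total mass at most $1$.

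The difficulty is that the seller does not know how large the buyer's surplus is, so she must spread her weight thinly. We compensate by letting common buyer types stand in for rare ones.

Write $\theta=\mathbb E\theta+T\zeta$, where $\zeta\in\mathbb R^j$ has mean zero, identity covariance and a log-concave density $f$, with $j\in\{1,2\}$. By Cauchy–Schwarz,
$$\xi(c,\theta)\le\Delta(c)\,\|\zeta\|. \tag{9}$$
There are absolute constants $a_1,a_2,a_3>0$ with $f(0)\ge a_1$ and $f(\zeta)\le a_2e^{-a_3\|\zeta\|}$ [KS16].

Define $\omega(\zeta)=2^jf(2\zeta)/f(\zeta)$, with $0/0=0$. Log-concavity gives $f(\zeta)^2\ge f(0)f(2\zeta)$. So for an absolute constant $M\ge1$,
$$\omega(\zeta)\le4\sqrt{f(2\zeta)/f(0)}\le\frac{M}{1+\|2\zeta\|}. \tag{10}$$
A change of variables shows that, for every measurable $\Psi\ge0$,
$$\mathbb E[\omega(\zeta)\Psi(2\zeta)]=\mathbb E\,\Psi(\zeta). \tag{11}$$

We now define the weights.

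- The buyer, whose coordinates are $\zeta_B$, computes $c_B$ as if he had the type $\theta_B^*$ with coordinates $2\zeta_B$. Write $\omega=\omega(\zeta_B)$. He spreads total weight $\omega/M$ uniformly over $[\bar v(c_B),\,v(c_B,\theta_B)]$. He uses weight zero unless $\omega>0$, $c_B$ is finite, and $v(c_B,\theta_B)>\bar v(c_B)$.
- The seller computes $c_S$ from a fresh copy $\theta_S^*$. She puts density $\Delta(c_S)/(\Delta(c_S)+t)^2$ on the price $\bar v(c_S)+t$, for $t\ge0$. She uses weight zero unless $c_S$ is finite, $\Delta(c_S)>0$, and her true type satisfies $\xi(c_S,\theta_S)\le0$.

Each trader uses only prices that would be acceptable if $m$ equaled that trader's $c_i$. By (8) and (11), the losses total at most $G/K$.

For the gain, evaluate $D$ and $\Gamma_B$ at the starred types. Suppose that $\omega>0$, that $\Gamma_B$ holds, and that $\xi(c_S,\theta_S)\le0$. Given all other variables, the last event has probability at least $1/e$. We have $|c_i-m|\le D/100$ for both traders. Consider any price
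$$q\in\bar v(m)+[D/5,\ 2D/5].$$

The buyer's true value is $\bar v(m)+D/2$, so $u_B(q)\ge D/10$. The endpoints of his interval are within $D/100$ of $\bar v(m)$ and $\bar v(m)+D/2$. So the interval contains $q$, and $\mu_B(q)\ge\omega/(MD)$.

The seller's true value is at most $\bar v(m)+D/50$, so $u_S(q)\ge D/10$. Her markup $t=q-\bar v(c_S)$ lies in $[0,D/2]$, and $\Delta(c_S)\le1.01D$. By (9),
$$\Delta(c_S)\,\|2\zeta_B\|\ge\xi(c_S,\theta_B^*)\ge0.99D .$$
Together with (10), these bounds give
$$\mu_S(q)\ \ge\ \frac{0.99D}{\|2\zeta_B\|\,(1.51D)^2}\ \ge\ \frac{\omega}{3MD}.$$

Hence $\min_i\mu_i(q)u_i(q)_+\ge\omega/(30M)$ on an interval of length $D/5$. By (11), the gain is at least $1/(150eM)$ times $\mathbb E[D\,\mathbf 1_{\Gamma_B}]$, computed under the original distribution. Theorem 3.2 yields
$$\mathrm{EQ}_P\ \ge\ \frac{G}{1800eM}-\frac GK .$$

The bound in the first case is stronger, so this one holds in all cases. Take $K_0=3600eM$ and $\gamma=1/K_0$. ∎

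## Appendix A: Necessity of Augmentation

A *prior-free family* is a sequence of finite games that do not depend on the market. Each game determines a trade probability and payments, and each trader has an action that guarantees payoff zero. On every fixed market, the expected deficit at any equilibrium must be at most some $\epsilon_n\to0$.

**Theorem A.1.** *For every $\eta\in(0,1/20]$, there is an affine market with additive uniform private types and finitely many signals in which $\mathrm{SB}^0_{\rm ep}\ge\eta/4$, while every equilibrium of every prior-free family has gains at most $8\eta^2+o(1)$. The market is a public mixture of two separable markets with $h=0$.*

*Proof.* **The setup:** Values are $C+y_i$, with $y_i$ uniform on $[0,1]$. Let $\pi=\eta^4$ and $H=1+1/(4\pi)$. With probability $27\eta^2$, a public signal announces the *clean market*, in which $C=H$. Otherwise it announces the *lemons market*. There, $C=0$ with probability $\pi$ and $C=H$ otherwise, and only the seller observes $C$.

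**The second-best benchmark:** In the clean market, offer the buyer the price $H+2/3$ and the seller the price $H+1/3$. This earns $1/27$ in that market, and so $\eta^2$ overall.

In the lemons market, offer the buyer $C+1-\eta$ and the seller $H+1/2$. Neither price depends on its recipient's report, so the mechanism is ex post incentive compatible and individually rational. Its deficit in this market is
$$\eta\Bigl[\frac{1-\pi}{2}\Bigl(\eta-\frac12\Bigr)+\pi\Bigl(H-\frac12+\eta\Bigr)\Bigr]=\eta\Bigl[\frac{(1+\pi)\eta}{2}+\frac{3\pi}{4}\Bigr]\le\eta^2 .$$
So there is no overall deficit. The gains are at least $(1-27\eta^2)(1-\pi)\frac\eta2\bigl(\frac34-\frac\eta2\bigr)\ge\eta/4$.

**Equilibrium gains from trade:** An equilibrium of a prior-free family restricts to an equilibrium of the lemons market alone, where its deficit is at most $\epsilon_n$. Work in that market. Let $Z$ be the essential supremum of the interim trade probability among sellers with $C=H$.

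By Lemma 2.1, the buyer's rent is at least $\mathbb E[\chi(1-y_B)]$. The rent of sellers with $C=H$ is at least $\mathbb E[\chi\,y_S\mathbf 1\{C=H\}]$. Sellers with $C=0$ can imitate them, and so collect a total rent of at least $\pi(H-1)Z=Z/4$.

Rents exceed gains by at most $\epsilon_n$. Therefore
$$\frac Z4\le\epsilon_n+\pi+\mathbb E\bigl[\chi\,(2y_B-1-2y_S)_+\mid C=H\bigr].$$
The last term is largest when each seller trades with the top $Z$ fraction of buyers. So it is at most
$$\frac14\int_0^Z(1-2w)_+^2\,dw\ \le\ \frac14\int_0^Z(1-w)\,dw\ =\ \frac Z4-\frac{Z^2}{8}.$$
Thus $Z\le\sqrt{8(\epsilon_n+\pi)}$, and the gains in the lemons market are at most $\pi+Z$. The clean market contributes at most $27\eta^2/6$. The total is at most $8\eta^2+o(1)$. ∎

**The asymmetry term.** The lemons market above has $\mathrm{FB}=1/6$ and $A\le1/4+\pi$. The same calculation shows that every Bayesian feasible mechanism has gains $O(\sqrt\pi)$ there. So no mechanism can guarantee a constant fraction of the first best over all markets with $A\le2\,\mathrm{FB}$. Up to a constant factor, Theorem 5.3 tolerates as much asymmetry as possible.

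**Proposer mechanisms.** Augment Example 1.1 by any fixed $K$, and put $L=2(1+K)$. Offer the buyer $L-L\Sigma_S+2/3$ and the seller $L+L\Sigma_B+1/3$. This is ex post incentive compatible and individually rational, with profit at least $1/27-2L\pi$. So $\mathrm{SB}^K_{\rm ep}$ stays bounded away from zero as $\pi\to0$, and Theorem 6.1 fails for the proposer mechanisms at every $K$.

**The bonus.** Suppose each trader has an action that forces no trade and no payments. Then it is a Bayes–Nash equilibrium for both to take that action. So a guarantee for all Bayes–Nash equilibria requires some device that breaks this indifference, as the bonus does.
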